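\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand\Z{\mathbf{Z}}
\newcommand\F{\mathbf{F}}
\newcommand\PP{\mathcal{P}}
\newcommand\Aut{\operatorname{Aut}}

\begin{document}

\title{On conjugacy growth and divisibility in solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F16 (Primary), 20F69, 20E45 (Secondary)}

\begin{abstract}
We give a short proof, by counting primes, that every finitely generated virtually solvable group is either virtually nilpotent or of uniform exponential conjugacy growth.
\end{abstract}

\maketitle

This note offers a simpler proof of the main result of ``On conjugacy growth for solvable groups'' by E.~Breuillard and Y.~de Cornulier \cite{BC}.

\section{Introduction}

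The result in question is the following.

\begin{theorem}[Breuillard--Cornulier]\label{main}
Let $G$ be a finitely generated virtually solvable group. Unless $G$ is virtually nilpotent, it has uniform exponential conjugacy growth.
\end{theorem}

Throughout, a generating set $\Sigma$ is finite, symmetric and contains the identity. We write $c_{G,\Sigma}(n)$ for the number of conjugacy classes of $G$ that meet $\Sigma^n$, and put
$$C_{G,\Sigma}=\liminf_{n\to\infty}\frac1n\log c_{G,\Sigma}(n).$$
\emph{Uniform exponential conjugacy growth} means that $\inf_\Sigma C_{G,\Sigma}>0$. The polycyclic case, without the uniformity, was obtained independently by M.~Hull \cite{hull}.

The proof in \cite{BC} rests on two substantial theorems. That of J.~Groves \cite{groves} reduces the problem to affine groups over a field, and that of D.~Osin \cite{osin} supplies uniform exponential word growth. One then specializes to a global field, and uses its completions and the product formula to bound the intersection of a unipotent conjugacy class with a ball.

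The proof below uses neither theorem, and needs no affine representation, specialization or completion. In particular it also proves Osin's theorem. To see the idea, suppose that $G$ has a normal subgroup $A=\Z^d$ and that a ball of radius $O(n)$ contains $2^n$ elements of $A$. By the pigeonhole principle, \emph{every} prime below $2^{n/d}$ divides some nonzero vector of word length $O(n)$. Each such vector has only $O(n)$ prime divisors, and conjugate vectors have the same ones. So there must be exponentially many conjugacy classes. The general case differs only in that we must allow a denominator, and that $\Z$ may have to be replaced by $\F_p[z]$.

Several ingredients are borrowed. Hull \cite{hull} already separates conjugacy classes by divisibility, using the multiples of one vector, which he finds by Lie theory and Diophantine approximation. That a short element of a linear group vanishes modulo few primes is a familiar tool \cite{bourabee}; in \cite{BCLM} it is applied to the conjugacy growth of non-solvable linear groups, in order to find primes at which reduction is injective. The words we use are Milnor's \cite{milnor}. Proposition \ref{lattice} is a version of the first step of Groves's argument (see \cite[\S 4.1]{breuillard}), and rests on a lemma of P.~Hall. The uniformity comes from Kronecker's finiteness argument, as it does in \cite[\S 2]{breuillard}. All of these steps are proved here.

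Apart from basic facts on nilpotent groups, we quote two textbook results. The first is Hall's form of the Hilbert basis theorem.

\begin{theorem}[Hall {\cite{hall54}, \cite[15.3.3]{robinson}}]\label{noeth}
The group ring of a polycyclic group over a commutative Noetherian ring is Noetherian.
\end{theorem}

For the second, let $D$ be $\Z$ or $\F_p[z]$. Put $|m|=\#(D/mD)$ for $m\ne0$, and $|0|=0$. This norm is multiplicative and satisfies the triangle inequality. A \emph{prime} of $D$ is a prime number or a monic irreducible polynomial, respectively.

\begin{theorem}[Chebyshev, Gauss {\cite[Theorem 7]{HW}, \cite[Theorem 2.2]{rosen}}]\label{primes}
There is $\delta>0$ such that, for all large $X$, the ring $D$ has at least $\delta X/\log X$ primes of norm less than $X$.
\end{theorem}

\section{Proof of the main theorem}

We first state three auxiliary results, which are proved in Sections \ref{reductions} and \ref{localization}, and then carry out the count.

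Let $G$ be a finitely generated group which is not virtually nilpotent, and let $A$ be an abelian normal subgroup with $G/A$ nilpotent. Call $(G,A)$ a \emph{minimal pair} if $G/B$ is virtually nilpotent for every nontrivial normal subgroup $B$ of $G$ contained in $A$. We write $A$ additively and regard it as a $G$-module under conjugation.

\begin{lemma}\label{reduce}
It suffices to prove Theorem \ref{main} when $G$ belongs to a minimal pair $(G,A)$.
\end{lemma}

\begin{proposition}\label{lattice}
Let $(G,A)$ be a minimal pair. Then $A$ is a torsion-free module over a ring $D=\Z$ or $\F_p[z]$, on which $G$ acts $D$-linearly, and $A[1/r]\cong D[1/r]^d$ for some nonzero $r\in D$ and some integer $d\ge1$.
\end{proposition}

Let $\PP$ be the set of nonzero polynomials in $\Z[T]$ with coefficients in $\{-1,0,1\}$.

\begin{proposition}\label{short}
Let $(G,A)$ be a minimal pair. There is an integer $\ell$ such that, for every generating set $\Sigma$, one can find $g\in\Sigma^\ell$ and $v\in A\cap\Sigma^\ell$ with $P(g)v\ne0$ for all $P\in\PP$.
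\end{proposition}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Let $(G,A)$ be a minimal pair, and fix $D,r,d,\ell$ as above. We view $A$ inside $D[1/r]^d$. Given $\Sigma$, choose $g,v$ by Proposition \ref{short} and set
$$W_n=\{P(g)v:\ P\in\PP,\ \deg P<n\}\subset A\setminus\{0\}.$$
For $P=\sum_{i<n}e_iT^i$, the element $P(g)v$ is, in multiplicative notation,
$$(v^{e_0}g)(v^{e_1}g)\cdots(v^{e_{n-1}}g)\,g^{-n}.$$
Hence $W_n\subset\Sigma^{3\ell n}$. We consider only primes $\pi$ of $D$ with $\pi\nmid r$, and say that $\pi$ \emph{divides} $w\in A$ if $w\in\pi A$. Since $\pi A$ is normal in $G$, conjugate elements are divisible by the same primes.

\emph{Every prime of norm less than $2^{n/d}$ divides an element of $W_n$.} Indeed, $r$ is invertible modulo $\pi$, so
$$A/\pi A\cong A[1/r]/\pi A[1/r]\cong(D/\pi D)^d$$
has fewer than $2^n$ elements. Among the $2^n$ polynomials of degree less than $n$ with coefficients in $\{0,1\}$, there are therefore two, $P_1\neq P_2$, with $(P_1-P_2)(g)v\in\pi A$.

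\emph{Every element of $W_n$ is divisible by $O_\Sigma(n)$ primes.} Indeed, $g$ acts by a matrix $x$ over $D[1/r]$. Let $q$ be a power of $r$ such that $qx$ and $qv$ have entries in $D$, and let $R$ bound the norms of $q$ and of these entries. For $w=P(g)v\in W_n$, the vector
$$q^nw=\sum_{i<n}e_i\,q^{n-1-i}(qx)^i(qv)\in D^d$$
has a nonzero coordinate $m$, and $|m|\le n(dR)^n\le(2dR)^n$. If $\pi$ divides $w$, then $m\in D\cap\pi D[1/r]=\pi D$. As primes have norm at least $2$, this holds for at most $n\log_2(2dR)$ of them.

By Theorem \ref{primes}, the first assertion applies to at least $\delta'2^{n/d}/n$ primes, for some $\delta'>0$ and all large $n$. By the second, one conjugacy class meeting $W_n$ accounts for at most $n\log_2(2dR)$ of these. Thus
$$c_{G,\Sigma}(3\ell n)\ge\frac{\delta'\,2^{n/d}}{n^2\log_2(2dR)}$$
for large $n$. Since $c_{G,\Sigma}$ is nondecreasing, we obtain $C_{G,\Sigma}\ge(\log2)/(3\ell d)$, and this bound does not depend on $\Sigma$.
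\end{proof}

\section{General reductions}\label{reductions}

\begin{proof}[{\bf Proof of Lemma \ref{reduce}}]
We first check, as in \cite[\S 3]{BC}, that $G$ has uniform exponential conjugacy growth as soon as a quotient or a finite index subgroup does. For quotients this holds because balls map onto balls and conjugate elements have conjugate images. Now let $H$ have index $k$. The coset graph is connected and has $k$ vertices, so each coset has a representative in $\Sigma^{k-1}$. By Schreier's lemma, $\Sigma'=H\cap\Sigma^{2k-1}$ generates $H$. A conjugacy class of $G$ contains at most $k$ classes of $H$, whence
$$c_{G,\Sigma}((2k-1)n)\ge c_{H,\Sigma'}(n)/k\quad\text{and}\quad C_{G,\Sigma}\ge C_{H,\Sigma'}/(2k-1).$$

We may therefore take $G$ to be solvable. Divide it by the first term of its derived series for which the quotient is not virtually nilpotent. The preceding term becomes an abelian normal subgroup $A$ with $G/A$ virtually nilpotent. After passing to a finite index subgroup containing $A$, we may assume that $G/A$ is nilpotent.

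Since $G$ is finitely generated and $G/A$ is finitely presented, $A$ is a finitely generated $\Z[G/A]$-module. It is Noetherian by Theorem \ref{noeth}, so there is a submodule $B$ which is maximal subject to $G/B$ not being virtually nilpotent. Then $(G/B,A/B)$ is a minimal pair.
\end{proof}

\section{The localization argument}\label{localization}

It remains to prove Propositions \ref{lattice} and \ref{short}. Fix a minimal pair $(G,A)$, and let $Q$ be the image of $G$ in $\Aut(A)$. It is a finitely generated nilpotent group, and $A$ is a nonzero $\Z[Q]$-module, finitely generated for the reason just given. Let $E$ be the ring of $G$-module endomorphisms of $A$; it contains the center of $Q$. We denote the lower central series by $\gamma_i$, and commutators are left-normed.

\begin{lemma}\label{injective}
Every nonzero $f\in E$ is injective. In particular, $E$ has no zero divisors.
\end{lemma}

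\begin{proof}
Otherwise $G/\ker f$ and $G/f(A)$ are both virtually nilpotent, so $\gamma_c(H)\subset\ker f\cap f(A)$ for some $c$ and some normal subgroup $H$ of finite index in $G$. With $c$ copies of $H$ in each bracket,
$$\gamma_{2c}(H)\subset[f(A),H,\dots,H]=f([A,H,\dots,H])\subset f(\gamma_c(H))=0.$$
Thus $H$ is nilpotent, a contradiction.
\end{proof}

\begin{lemma}\label{central}
There is an integer $\ell_0$ such that, for every generating set $\Sigma$, the ball $\Sigma^{\ell_0}$ contains a nonzero element of $A$, and an element whose image in $Q$ is central and of infinite order.
\end{lemma}

\begin{proof}
The set $S_i$ of commutators $[s_1,\dots,s_i]$ with entries in $\Sigma$ lies in $\Sigma^{4^i}$ and normally generates $\gamma_i(G)$. Fix $j$ with $\gamma_j(G)\subset A$. As $G$ is not nilpotent, $S_j$ contains a nonzero element of $A$.

The kernel of $G\to Q$ is nilpotent, since it contains $A$ as a central subgroup with nilpotent quotient. So $Q$ is infinite. Let $c$ be the largest index with $\gamma_c(Q)$ infinite, and put $F=\gamma_{c+1}(Q)$ and $e=(\#F)!$. The infinite group $\gamma_c(Q)/F$ is central in $Q/F$, hence is generated by the image of the finite set $S_c$. So some element of $S_c$ has an image $s\in Q$ of infinite order. Now $s^e$ centralizes $F$, every conjugate of $s^e$ has the form $s^eu$ with $u\in F$, and $(s^eu)^e=s^{e^2}$. Hence $s^{e^2}$ is central. Take $\ell_0=\max(4^j,4^ce^2)$.
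\end{proof}

The next lemma and its proof are due to Hall \cite{hall59}.

\begin{lemma}\label{free}
Let $D$ be a principal ideal domain, $\Gamma$ a polycyclic group and $M$ a finitely generated $D[\Gamma]$-module. Then $M[1/r]$ is free over $D[1/r]$ for some nonzero $r\in D$.
\end{lemma}

\begin{proof}
We use induction on the length of a cyclic series of $\Gamma$. If $\Gamma$ is trivial, let $r$ annihilate the torsion of $M$. Otherwise $\Gamma=N\langle t\rangle$, where $N$ is normal and satisfies the lemma. Let $L$ be the $D[N]$-span of a finite generating subset of $M$, and put $L_{a,b}=\sum_{a\le i\le b}t^iL$. These are $D[N]$-submodules, and $M$ is the union of the chain
$$0\subset L_{0,0}\subset L_{0,1}\subset L_{-1,1}\subset L_{-1,2}\subset L_{-2,2}\subset\cdots.$$
Translating by a power of $t$ shows that each factor is isomorphic, as a $D$-module, to one of
$$L,\qquad L/(L\cap L_{-k,-1}),\qquad L/(L\cap L_{1,k})\qquad(k\ge1).$$
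By Theorem \ref{noeth}, the two increasing sequences of intersections stabilize, so this is a finite list of finitely generated $D[N]$-modules. By induction, inverting a single $r\ne0$ makes them all free. Each step of the localized chain then splits, and $M[1/r]$ is the direct sum of its free factors.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{lattice}}]
By Lemma \ref{injective}, the characteristic of $E$ is $0$ or a prime $p$. In the first case take $D=\Z$. In the second, every central element $z$ of infinite order in $Q$ is transcendental over $\F_p$, because the subring $\F_p[z]\subset E$ is infinite. Fix one such $z$, using Lemma \ref{central}, and take $D=\F_p[z]$.

In both cases $A$ is torsion-free over $D$ by Lemma \ref{injective}, and by Lemma \ref{free} some $A[1/r]$ is free over $D[1/r]$, of rank $d\geq1$ say. To see that $d$ is finite, take a prime $\pi\nmid r$, so that $d$ is the dimension of $A/\pi A$ over $D/\pi D$. Since $\pi A\ne0$, the finitely generated group $G/\pi A$ is virtually nilpotent. Its subgroup $A/\pi A$ is therefore finitely generated.
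\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{short}}]
By Lemma \ref{central}, the ball $\Sigma^{\ell_0}$ contains a nonzero $v\in A$ and an element $h$ acting on $A$ by a unit $y\in E$ of infinite order. It is enough to find $k\geq1$, bounded independently of $\Sigma$, with $P(y^k)\ne0$ for all $P\in\PP$: by Lemma \ref{injective} we can then take $g=h^k$.

In characteristic $p$, we have just seen that $y$ is transcendental over $\F_p$. No member of $\PP$ vanishes modulo $p$, so $k=1$ will do.

In characteristic $0$, the automorphism $y$ is given by a rational $d\times d$ matrix. By the Cayley--Hamilton theorem, the domain $\Z[y]$ embeds in a number field of degree at most $d$. A complex root of a member of $\PP$ is an algebraic integer all of whose conjugates have modulus less than $2$. If its degree is at most $d$, the coefficients of its minimal polynomial are thus bounded in terms of $d$. So the number $\nu$ of such roots of degree at most $d$ is finite and depends only on $d$. One of the distinct numbers $y,y^2,\dots,y^{\nu+1}$ is not among them, and we may take $\ell=(\nu+1)\ell_0$.
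\end{proof}

\end{document}
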